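\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\hP}{\widehat\Psi}
\DeclareMathOperator{\Ord}{Ord}

\title[A short proof of the tangency criterion]{A Short Proof of the Tangency Criterion for Quasi-hyperbolic H\'enon Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Let $f$ be a complex H\'enon map, that is, a polynomial diffeomorphism of $\C^2$ of dynamical degree $d\ge2$ (see \cite{FM}). Its Jacobian determinant is a nonzero constant $\delta$. We write $K^\pm$ for the set of points whose orbit under $f^{\pm1}$ is bounded, and put $J^\pm:=\partial K^\pm$ and $J:=J^+\cap J^-$. The closure of the set of saddle periodic points is a compact subset $J^*$ of $J$.

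Bedford and Smillie \cite{BS8} call $f$ \emph{quasi-expanding} when the unstable manifolds of its saddles, parametrized by $\C$ and suitably normalized, form a normal family. The images of the limit maps then make up a family ${\mathcal W}^u$ of unstable manifolds which covers $J^*$. If $f^{-1}$ is quasi-expanding as well, then $f$ is \emph{quasi-hyperbolic}, and there is also a stable family ${\mathcal W}^s$. Hyperbolic maps have these properties, but so do certain maps with homoclinic tangencies. Bedford, Guerini and Smillie \cite[Theorem~2]{BGS} showed that tangencies account for the whole difference between the two classes. Our purpose is to give a short proof of their theorem.

\begin{mainthm}[Bedford--Guerini--Smillie]\label{thm:1}
A quasi-hyperbolic H\'enon map is uniformly hyperbolic on $J$ exactly when ${\mathcal W}^s$ and ${\mathcal W}^u$ have no tangency.
\end{mainthm}

Before \cite{BGS}, tangencies had been found when the manifolds fold near only finitely many points \cite[\S8]{BS8}, and for real maps of maximal entropy \cite{BSr}. The proof in \cite{BGS}, which is the only general one we know of, is geometric. It counts the intersections of folded local manifolds and follows them under iteration, controlling projections to tangent lines by the Koebe theorem. It has two cases, according to whether the set of maximal unstable folding is hyperbolic.

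The proof given here uses only the growth of tangent vectors. We may assume $|\delta|\le1$. In the normalized parametrizations, $f^n$ acts as multiplication by a number $\lambda_n$. Let $m$ be the highest order of vanishing of a limit parametrization. If $m=1$, then $J^*$ is hyperbolic. If $m\ge2$, then compactness yields a parametrization of order $k<m$ whose forward orbit stays close to those of order $m$. Along such an orbit, every vector either is contracted or grows faster than $\lambda_n^{m-1}$. But the tangent vector of a parametrization of order $k$ grows at most like $\lambda_n^k$. So this unstable tangent vector is contracted, and this is the tangency.

The stable manifolds enter only at the last moment, so we obtain a statement which needs no hypothesis on $f^{-1}$. For $x\in J$ consider the $Df$-invariant subspaces
$$V^\pm_x:=\Big\{v\in T_x\C^2:\ \sup_{n\ge0}|Df^{\pm n}_xv|<\infty\Big\}.$$

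\begin{mainthm}\label{thm:2}
Let $f$ be quasi-expanding, with $|\delta|\le1$. If $f$ is not uniformly hyperbolic on $J^*$, then there is a point $x\in J^*$ at which $V^+_x$ is a line tangent to ${\mathcal W}^u$.
\end{mainthm}

Several ingredients come from earlier work. The space of parametrizations, their orders, and the fact that maximal order gives uniform expansion are due to \cite{BS8}; the set of maximal order is also the starting point in \cite{BGS}. The reverse of our implication, that a tangency raises the order on its limit sets, appears in \cite[\S7]{BS8} and \cite[Proposition~6.1]{BGS}. Bedford and Dujardin \cite[\S2.3]{BD} use cones and the condition $|\delta|\le1$ to deduce hyperbolicity when the unstable manifolds form an expanded lamination, which corresponds to our case $m=1$. Taking a limit of the points at which orbits enter a neighborhood of an invariant set is a classical device, used for instance in \cite[\S3, Step~1]{D}. What we add is to apply these two devices in the space of parametrizations, where the exponents $k$ and $m$ can be compared.

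Apart from the standard facts recalled at the start of \S\ref{sec:curves}, we rely on one outside result, the Main Theorem of Dujardin \cite{D}: \emph{if a H\'enon map is uniformly hyperbolic on $J^*$, then $J=J^*$.} As in \cite{BGS}, it serves only to pass from $J^*$ to $J$. The lemmas of \S\ref{sec:curves} are essentially in \cite{BS8}, and we include their proofs. The two main steps are in \S\ref{sec:max}, and both theorems are deduced in \S\ref{sec:proofs}.

\section{The space of unstable curves}\label{sec:curves}

We recall the following from \cite{BS1} and \cite[\S1]{BS8}. The Green function $G^+:=\lim d^{-n}\log^+|f^n|$ is continuous and plurisubharmonic, vanishes exactly on $K^+$, and satisfies $G^+\circ f=d\,G^+$. The unstable manifold of a saddle $p$ lies in $J^-$. It is the image of an injective holomorphic immersion $\psi:\C\to\C^2$, which can be chosen so that
\begin{equation}\label{eq:norm}
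\psi(0)=p,\qquad \max_{|\zeta|\le1}G^+(\psi(\zeta))=1.
\end{equation}
These conditions determine $\psi$ up to a rotation of $\zeta$. Let $\Psi$ be the set of all such maps, for all saddles $p$, and let $\hP$ be its closure under locally uniform convergence. We refer to the elements of $\hP$ as \emph{curves}.

\begin{definition}
The map $f$ is \emph{quasi-expanding} if $\Psi$ is a normal family, that is, if $\hP$ is compact. It is \emph{quasi-hyperbolic} if $f$ and $f^{-1}$ are both quasi-expanding. In that case we write $\hP^u$ and $\hP^s$ for the spaces of curves of $f$ and $f^{-1}$.
\end{definition}

From now on $f$ is quasi-expanding. Each curve satisfies $\psi(0)\in J^*$, $\psi(\C)\subset J^-$, and the second condition in \eqref{eq:norm}. In particular no curve is constant. By compactness, every point of $J^*$ is $\psi(0)$ for some curve $\psi$.

\begin{definition}\label{def:tang}
We set ${\mathcal W}^{s/u}:=\{\psi(\C):\psi\in\hP^{s/u}\}$. The \emph{tangent line} $E(\psi,\zeta)$ is the span of the first nonzero vector among $\psi'(\zeta),\psi''(\zeta),\dots$. A \emph{tangency} between ${\mathcal W}^s$ and ${\mathcal W}^u$ is a point $\phi(\eta)=\psi(\zeta)$, with $\phi\in\hP^s$ and $\psi\in\hP^u$, such that $E(\phi,\eta)=E(\psi,\zeta)$.
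\end{definition}

\begin{remark}
These notions agree with those of \cite{BGS}. Normality of $\Psi$ is equivalent to uniform expansion of the canonical metric at saddles \cite[Theorem~1.2]{BS8}. Other invariant families of immersions give the same class of maps and the same manifolds (\cite[\S3]{BS8}, \cite[Theorem~3.5]{GP}). It is also known that the manifolds are nonsingular: each curve has the form $\psi=\xi\circ g$, with $\xi$ an injective immersion and $g$ a polynomial (\cite[Theorem~1]{BGS}, \cite[\S3]{GP}). Then $E(\psi,\zeta)=\C\,\xi'(g(\zeta))$ is the ordinary tangent line. None of these facts is used in the proofs below.
\end{remark}

\begin{lemma}\label{lem:T}
There are a homeomorphism $T:\hP\to\hP$ with $T\Psi=\Psi$, and a continuous function $\lambda:\hP\to(1,\infty)$, such that $f(\psi(\zeta))=(T\psi)(\lambda(\psi)\zeta)$.
\end{lemma}

\begin{proof}
The function $M_\psi(r):=\max_{|\zeta|\le r}G^+(\psi(\zeta))$ is continuous in $(\psi,r)$, with $M_\psi(0)=0$ and $M_\psi(1)=1$. By the maximum principle it is strictly increasing in $r$ wherever it is positive. So there is a unique $r\in(0,1)$ with $M_\psi(r)=1/d$, and by uniqueness $r$ depends continuously on $\psi$. Put $\lambda(\psi):=1/r$ and $T\psi(\zeta):=f(\psi(r\zeta))$. Then $T$ is continuous and $M_{T\psi}(1)=1$. Since $f$ permutes the saddles and their unstable manifolds, $T\Psi=\Psi$, and so $T\hP=\hP$ by compactness. Finally, if $T\psi_1=T\psi_2$, then $\psi_1(\zeta)=\psi_2(s\zeta)$ for some $s>0$, and $M_{\psi_2}(s)=1$ forces $s=1$. Thus $T$ is a continuous bijection of a compact metrizable space.
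\end{proof}

Let $\kappa:=\min\lambda>1$ and $\lambda_n(\psi):=\lambda(\psi)\lambda(T\psi)\cdots\lambda(T^{n-1}\psi)$. For $n\ge0$ we have
\begin{equation}\label{eq:iter}
f^n(\psi(\zeta))=(T^n\psi)(\lambda_n(\psi)\zeta),\qquad \lambda_n(\psi)\ge\kappa^n.
\end{equation}
Write $\psi(\zeta)=\psi(0)+\sum_{j\ge1}a_j(\psi)\zeta^j$. Each $a_j:\hP\to\C^2$ is continuous, hence bounded. The \emph{order} $\Ord(\psi)$ is the least $k\ge1$ with $a_k(\psi)\ne0$. Comparing the lowest nonconstant terms in \eqref{eq:iter}, we see that $T$ preserves the order, and that
\begin{equation}\label{eq:lead}
Df^n_{\psi(0)}\,a_k(\psi)=\lambda_n(\psi)^k\,a_k(T^n\psi)\qquad\text{for }k=\Ord(\psi).
\end{equation}

\begin{lemma}\label{lem:back}
If $\psi\in\hP$ and $v\in E(\psi,\zeta_0)$, then $Df^{-n}_{\psi(\zeta_0)}v\to0$ as $n\to+\infty$.
\end{lemma}

\begin{proof}
Put $\psi_n:=T^{-n}\psi$ and $\mu_n:=\lambda_n(\psi_n)\ge\kappa^n$, so that $f^{-n}(\psi(\zeta))=\psi_n(\zeta/\mu_n)$. We may take $v$ to be the first nonzero derivative $\psi^{(k)}(\zeta_0)$. Then $Df^{-n}v=\mu_n^{-k}\psi_n^{(k)}(\zeta_0/\mu_n)$, and the last factor is bounded because $\hP$ is compact.
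\end{proof}

\section{Orbits near the curves of maximal order}\label{sec:max}

The compact sets $\{a_1=\dots=a_j=0\}\subset\hP$ decrease with $j$ and have empty intersection, so one of them is empty. Hence the order has a finite maximum $m$. Define
$$h(\psi):=\sum_{1\le j<m}|a_j(\psi)|,\qquad A:=\{h=0\}=\{\psi\in\hP:\Ord(\psi)=m\}.$$
The set $A$ is nonempty and compact, and $TA=A$. Every neighborhood of $A$ contains the compact set $\{h\le\rho\}$ for some $\rho>0$. We call a curve $\psi$ \emph{$\rho$-trapped} if $h(T^n\psi)\le\rho$ for all $n\ge0$. When $m=1$ we have $h\equiv0$, and all curves are $\rho$-trapped.

\begin{lemma}\label{lem:trap}
If $m\ge2$, then for every $\rho>0$ there is a $\rho$-trapped curve of order less than $m$.
\end{lemma}

\begin{proof}
The elements of $\Psi$ have order $1$, so we may assume that none of them is $\rho$-trapped. Choose $\psi_j\in\Psi$ converging to a point of $A$. The sequence $(h(T^n\psi_j))_{n\in{\mathbb Z}}$ is periodic, because $\psi_j(0)$ is a periodic point and $h$ is unchanged by rotations of $\zeta$. So there is a least $n_j\ge0$ with $h(T^{-n_j}\psi_j)>\rho$. Since $A$ is invariant, $h(T^{-n}\psi_j)\to0$ for each fixed $n$, and therefore $n_j\to\infty$. Let $\psi$ be a limit point of the curves $T^{-n_j}\psi_j$. Then $h(\psi)\ge\rho$, so $\Ord(\psi)<m$, while $h(T^n\psi)\le\rho$ for all $n\ge1$. The curve $T\psi$ is as required.
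\end{proof}

\begin{lemma}\label{lem:cone}
Suppose that $|\delta|\le1$. There are $\rho>0$, $C>0$ and $\epsilon\in(0,1)$ with the following property. If $\psi$ is $\rho$-trapped and $x=\psi(0)$, then each $v\in T_x\C^2$ satisfies one of
\begin{itemize}
\item[(a)] $|Df^n_xv|\,/\,\lambda_n(\psi)^{m-1}\to\infty$ as $n\to+\infty$;
\item[(b)] $|Df^n_xv|\le C(1-\epsilon)^n|v|$ for all $n\ge0$.
\end{itemize}
The vector $v=a_m(\psi)$ satisfies {\rm (a)}.
\end{lemma}

\begin{proof}
Define $\epsilon$ by $\kappa^{-1}=1-2\epsilon$, and note that $\kappa\ge1+2\epsilon$. For a nonzero vector $e=(e_1,e_2)$ put $e^*:=(-\bar e_2,\bar e_1)/|e|^2$, so that $\det(e,e^*)=1$. Let $P(\psi)$ be the matrix with columns $a_m(\psi)$ and $t\,a_m(\psi)^*$, where $t>0$ is a constant to be chosen. Since $a_m\ne0$ on $A$, the matrix
$$B(\psi):=P(T\psi)^{-1}\,Df_{\psi(0)}\,P(\psi)$$
is defined and continuous near $A$, and its determinant is $\delta$. By \eqref{eq:lead}, on $A$ we have
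$$B=\begin{pmatrix}\lambda^m& t\,b\\ 0&\delta\lambda^{-m}\end{pmatrix},$$
where $b:A\to\C$ is continuous and independent of $t$. Fix $t$ so that $t|b|<\epsilon$ on $A$. Then fix $\rho$ so that $B$ is defined on $\{h\le\rho\}$ and satisfies there
$$\big\|B-\operatorname{diag}(\lambda^m,\delta\lambda^{-m})\big\|\le\epsilon,$$
in the operator norm associated with the maximum norm of $\C^2$.

Let $\psi$ be $\rho$-trapped and $v\ne0$. Put $(\alpha_n,\beta_n):=P(T^n\psi)^{-1}Df_x^nv$ and $N_n:=\max(|\alpha_n|,|\beta_n|)$. As $P$ and $P^{-1}$ are bounded on $\{h\le\rho\}$, the numbers $N_n$ and $|Df^n_xv|$ are comparable, with uniform constants. The matrix $B(T^n\psi)$ takes $(\alpha_n,\beta_n)$ to $(\alpha_{n+1},\beta_{n+1})$. Writing $\lambda=\lambda(T^n\psi)$ and using $|\delta|\lambda^{-m}\le1-2\epsilon$, we get
$$|\alpha_{n+1}|\ge\lambda^m|\alpha_n|-\epsilon N_n,\qquad |\beta_{n+1}|\le(1-\epsilon)N_n.$$
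If $|\alpha_n|<|\beta_n|$ for all $n$, then $N_{n+1}\le(1-\epsilon)N_n$, which gives (b). If $|\alpha_n|\ge|\beta_n|$ for some $n$, then
$$|\alpha_{n+1}|\ge(\lambda^m-\epsilon)|\alpha_n|\ge(1+\epsilon)\lambda^{m-1}|\alpha_n|\ge|\beta_{n+1}|.$$
By induction these inequalities hold at all later times, which gives (a). For $v=a_m(\psi)$ we have $(\alpha_0,\beta_0)=(1,0)$, so this second case applies.
\end{proof}

\section{Hyperbolicity and tangencies}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:2}}
Take $\rho$ from Lemma \ref{lem:cone}. If $\psi$ is $\rho$-trapped and $x=\psi(0)$, then $V^+_x$ consists exactly of the vectors satisfying (b), and it does not contain $a_m(\psi)$. In particular $\dim V^+_x\le1$.

Suppose that $m\ge2$. By Lemma \ref{lem:trap} there is a $\rho$-trapped curve $\psi$ of order $k\le m-1$. Put $x:=\psi(0)$. By \eqref{eq:lead},
$$|Df^n_x\,a_k(\psi)|\le\lambda_n(\psi)^{m-1}\max_{\hP}|a_k|.$$
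Thus $a_k(\psi)$ fails (a), and so it satisfies (b). Hence $V^+_x=\C\,a_k(\psi)=E(\psi,0)$, which is the conclusion of the theorem.

It remains to show that $J^*$ is a hyperbolic set when $m=1$. Now all curves are $\rho$-trapped, so the first paragraph applies at every $x\in J^*$. The unit stable vectors at saddles satisfy (b), and (b) passes to limits. So $V^+_x$ is a line for every $x\in J^*$, and this invariant line field is uniformly contracted. Its nonzero vectors are therefore unbounded in backward time, that is, $V^+_x\cap V^-_x=\{0\}$. With Lemma \ref{lem:back} this gives $V^-_x=\C\,a_1(\psi)$ whenever $\psi(0)=x$. Since $|a_1|$ is continuous and positive on the compact space $\hP$, formula \eqref{eq:lead} shows that the line field $V^-$ is uniformly expanded. Thus $V^+\oplus V^-$ is a hyperbolic splitting over $J^*$; its continuity follows, as usual, from the uniform estimates. \qed

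\subsection{Proof of Theorem \ref{thm:1}}
Suppose that there is a tangency at a point $z$. Then $z\in J^+\cap J^-=J$. By Lemma \ref{lem:back}, applied to $f$ and to $f^{-1}$, the common tangent line lies in $V^+_z\cap V^-_z$. Over a hyperbolic set no nonzero vector has a bounded two-sided orbit, so $f$ is not uniformly hyperbolic on $J$.

Conversely, suppose that $f$ is not uniformly hyperbolic on $J$. By Dujardin's theorem it is not uniformly hyperbolic on $J^*$. The statement is symmetric in $f$ and $f^{-1}$, so we may assume that $|\delta|\le1$. Theorem \ref{thm:2} gives a curve $\psi\in\hP^u$ such that $V^+_x=E(\psi,0)$ at $x=\psi(0)\in J^*$. Choose $\phi\in\hP^s$ with $\phi(0)=x$. By Lemma \ref{lem:back} for $f^{-1}$ we have $E(\phi,0)\subset V^+_x$. Hence $E(\phi,0)=E(\psi,0)$, and $x$ is a tangency. \qed

\end{document}
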